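# Diameter increase from edge deletion: a proof of the Schoone–Bodlaender–van Leeuwen conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(t,d)$ be the largest diameter of a connected graph obtained by deleting at most $t$ edges from a graph of diameter at most $d$. In 1987, Schoone, Bodlaender and van Leeuwen proved that $f(t,d)\le (t+1)d$ and conjectured that $f(t,d)\le (t+1)d-t+1$.

We prove this conjecture for all $t\ge1$ and $d\ge2$. For $t\ge20$ we improve the bound by one, which gives the exact value $f(t,d)=(t+1)d-t$ for every even $d$. We also show that computing $f(t,d)$ is fixed-parameter tractable in $t$. The algorithm adapts a segment decomposition that was developed for temporal graph realization on graphs with small feedback edge number.

**Keywords.** Diameter, edge deletion, edge addition, feedback edge number, Hobby–Rice theorem.

## 1 Introduction

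The diameter of a network measures its worst communication delay. A basic question of fault tolerance is how much this delay can grow when links fail but the network stays connected. Chung and Garey [3] began the systematic study of this question in 1984.

**Definition 1.** For integers $t\ge1$ and $d\ge2$, let $f(t,d)$ be the largest diameter of a connected graph that arises from a graph of diameter at most $d$ by deleting at most $t$ edges.

Plesník [9] showed that $f(1,d)=2d$, and Chung and Garey showed that $f(t,d)=(t+1)d+O(t)$. Schoone, Bodlaender and van Leeuwen [10] proved the following.

- $f(t,d)\le(t+1)d$.
- $f(t,d)\ge(t+1)d-t$ for even $d$, and $f(t,d)\ge(t+1)d-2t+2$ for odd $d$.
- $f(2,d)=3d-1$ and $f(3,d)=4d-2$.
- $f(t,2)=t+3$ for $t\in\{1,2,3,4,6\}$, and $f(t,2)=t+2$ for all other $t$.

They also proposed a common upper bound that matches the values for $t\le3$ (see also [8]).

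**Conjecture 2** ([10]). $f(t,d)\le(t+1)d-t+1$.

As observed in [3, 10], this is really a question about adding edges to a path. We call the added edges *chords*.

> **Path Augmentation**
>
> **Input:** Positive integers $n$, $t$ and $d$.
>
> **Question:** Can at most $t$ chords be added to the path on $n$ vertices so that the resulting graph has diameter at most $d$?

**Our contribution.** We prove Conjecture 2 (Theorem 4). For $t\ge20$ we lower the bound to $(t+1)d-t$, which is the exact value when $d$ is even (Theorem 5). We also solve Path Augmentation in FPT time with respect to $t$, with $n$ and $d$ given in binary (Theorem 13).

Our algorithm adapts the treatment of graphs with few feedback edges by Klobas, Mertzios, Molter and Spirakis [6]. They cut such a graph into few segments and express the labels on a segment through one variable. They then locate the *split vertices*, where optimal paths change direction. What remains is a small linear system on a few *important vertices*.

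A path with $t$ chords has feedback edge number at most $t$. For the upper bounds, we label its vertices so that the labels are linear on each of at most $t+1$ segments and satisfy one equation per chord. The Hobby–Rice theorem [4] supplies the split points.

A graph that violates the conjecture then has many segments of maximum length. Their ends are our important vertices, and we show that $t$ chords cannot keep all of them close together. The algorithm of Theorem 13 follows the guess-and-ILP scheme of [6] directly.

**Related work.** Najim and Xu [8] gave a partial proof of Conjecture 2. Alon, Gyárfás and Ruszinkó [1] showed that $n/(2\lfloor d/2\rfloor-1)-O(1)$ edges must be added to an $n$-cycle to reach diameter $d$. This implies the conjecture when $d$ is odd and $t$ is large compared with $d$. In general, however, it leaves an error of order $d$ in $f(t,d)$.

The closest result is due to Jarry and Laugier [5]. Confirming a conjecture of Bollobás, they proved that a 2-connected graph with $n$ vertices and diameter $d$ has at least $(nd-2d-1)/(d-1)$ edges. For a path with $t$ chords that happens to be 2-connected, this is exactly the inequality of Conjecture 2. It does not cover graphs with cut vertices, such as the extremal examples in Section 2.5. It also cannot yield Theorem 5, since 2-connected graphs attain it for every $t$. We do not use it.

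On the algorithmic side, Bilò et al. [2] find $t$ optimal shortcuts for a tree in $O(n^{2t+1}t\log n)$ time. They also condense the graph to the ends of the shortcuts in order to evaluate distances.

**Preliminaries and notation.** We write $\mathrm{dist}(u,v)$ for the distance between $u$ and $v$. We include the proof of the following known reduction for completeness.

**Observation 3** ([3, 10]). *The largest $n$ for which $(n,t,d)$ is a yes-instance of Path Augmentation is $f(t,d)+1$.*

*Proof.* Deleting the chords of a solution leaves a path of diameter $n-1$.

Conversely, let $H$ have diameter at most $d$, and let $H-F$ have diameter $N<\infty$, where $|F|\le t$. Choose a vertex of eccentricity $N$ in $H-F$, and identify vertices that have the same distance from it in $H-F$. This turns $H$ into a path on $N+1$ vertices with at most $t$ chords, and it increases no distance. ∎

We use three further results.

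- From [10], the values of $f(t,2)$ and $f(3,d)$ listed above.
- The **Hobby–Rice theorem** [4]: for any $t$ integrable functions $g_1,\dots,g_t$ on an interval, there is a function $\varepsilon$ with values $\pm1$ and at most $t$ sign changes such that $\int\varepsilon g_j=0$ for all $j$.
- **Lenstra's theorem** [7]: feasibility of an integer linear program is FPT in the number of variables.

**Organization of the paper.** Section 2 contains the upper bounds. We construct the labeling in Section 2.1 and analyze it in Sections 2.2 and 2.3. We prove the conjecture in Section 2.4 and derive the exact values in Section 2.5. Section 3 gives the algorithm, and Section 4 lists what remains open.

## 2 Upper bounds for $f(t,d)$

In this section we prove our two main results.

**Theorem 4.** *For all $t\ge1$ and $d\ge2$ we have $f(t,d)\le(t+1)d-t+1$.*

**Theorem 5.** *For all $t\ge20$ and $d\ge2$ we have $f(t,d)\le(t+1)d-t$. Equality holds if $d$ is even.*

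For $d=2$ both statements follow from [10], so let $d\ge3$. Let $P$ be the path on the vertices $1,\dots,n$. Let $G$ consist of $P$ and at most $t$ chords, and suppose that $G$ has diameter at most $d$. By Observation 3, we have to show that
$$n\le(t+1)(d-1)+3,$$
and that the inequality is strict for $t\ge20$.

### 2.1 A labeling with few segments

A *labeling* is a function $\lambda:V(G)\to\mathbb Z$ whose values on adjacent vertices differ by at most one. We call $\lambda(v)$ the *level* of $v$. An edge is *flat* if its ends have the same level.

A *run* is a maximal subpath of $P$ on which $\lambda$ is strictly monotone; it may be a single vertex. Two consecutive runs are either joined by a flat edge of $P$ or share an end. A shared end is called a *corner*.

**Lemma 6.** *There is a labeling in which every chord is flat and which has at most $t+1$ runs.*

*Proof.* Apply the Hobby–Rice theorem on $[1,n]$ to the indicator functions of the intervals $[u,v]$, where $uv$ ranges over the chords. Put $\varphi(z)=\int_1^z\varepsilon$. Then $\varphi$ is piecewise linear with slopes $\pm1$ and has at most $t$ turning points. Moreover, $\varphi(u)=\varphi(v)$ for every chord $uv$. Hence $\lambda(v)=\lfloor\varphi(v)\rfloor$ is a labeling in which all chords are flat.

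Every flat edge of $P$ has a turning point in its interior. If a corner $v$ is a local maximum (minimum) of $\lambda$, then $\varphi$ has a local maximum (minimum) in $(v-1,v+1)$.

These turning points are distinct. Indeed, the two path edges at a corner are not flat, and two corners of the same kind are not adjacent on $P$. So there are at most $t$ flat edges of $P$ and corners in total. ∎

Fix such a labeling, shifted so that its levels are $0,\dots,r$. Clearly $r\le d$. A run has at most one vertex on each level, and a corner lies on two runs. Hence a level has at most $t+1$ vertices, less one for every corner on it. If $r\le d-2$, then $n\le(t+1)(d-1)$ and we are done. So let $r\in\{d-1,d\}$.

The vertices on level $r$ are *tops*, and those on level $0$ are *bottoms*. Both are called *extreme*. All other vertices and levels are *inner*. A run is *full* if it joins a top to a bottom. If there are $x$ extreme vertices and $\mu$ inner corners, then
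$$n\le(t+1)(r-1)+x-\mu. \tag{1}$$

We will use two simple facts repeatedly. Since chords are flat, a strictly monotone path in $G$ lies inside a run. A path that loses $h$ levels in at most $h+1$ steps never ascends and has at most one flat edge.

Replacing $\lambda$ by $r-\lambda$ exchanges tops and bottoms.

### 2.2 Labelings of range $d$

**Lemma 7.** *If $r=d$, then $n\le(t+1)(d-1)+3$. Equality is possible only if $t\le6$.*

*Proof.* A shortest path from a top to a bottom descends in every step. So every top is joined to every bottom by a full run. The full runs define a linear forest on the extreme vertices, and a complete bipartite linear forest has at most three vertices. Thus $x\le3$, and (1) gives the bound.

Suppose that equality holds. Then $x=3$, there are $t+1$ runs, each run meets every inner level, and there is no inner corner. By symmetry there is one top $a$ and there are two bottoms $b,b'$. Let $M,M'$ be the two runs through $a$.

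Let $X$ be one of the other $t-1$ runs. A shortest path from $a$ to the vertex of $X$ on level $1$ uses a flat edge between an inner vertex of $M\cup M'$ and $X$. This edge is a chord.

Let $\mathcal R$ be the set of runs that contain $b$ or $b'$; there are at most four. Call a run *far* if it is neither in $\mathcal R$ nor next to a member of $\mathcal R$ along $P$. There are at least $t-5$ far runs.

For a far run $X$, consider shortest paths from its vertex on level $d-1$ to $b$ and to $b'$. Each uses a chord from $X$ to a member of $\mathcal R$. The two chords differ, since no inner vertex lies both on a run through $b$ and on a run through $b'$.

Count these two chords for every far run, and one chord for every other run except $M$ and $M'$. No chord is counted twice. Hence $t\ge(t-1)+(t-5)$, that is, $t\le6$. ∎

### 2.3 Important vertices for labelings of range $d-1$

From now on let $r=d-1\ge2$. For every inner corner whose two runs both contain an extreme vertex, we discard one of these two extreme vertices. The remaining extreme vertices are *important*. If there are $m$ of them, then (1) gives
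$$n\le(t+1)(d-2)+m. \tag{2}$$

Two important vertices are *partners* if they are the ends of a full run. The connected components of this relation are called *units*. A unit is a path of partners in which tops and bottoms alternate, and the units follow one another along $P$. A vertex with two partners is a *hinge*.

A unit with one vertex is a *singleton*, and all other units are *proper*. Let $k$ be the number of singletons. Let $U_1,\dots,U_c$ be the proper units in their order along $P$, and let $s_i=|U_i|$.

For a vertex $v$, let $A(v)$ be the set of important tops on the runs through $v$. Define $B(v)$ in the same way for bottoms. A *pair* consists of an important top and an important bottom. A flat edge $uv$ *serves* the pairs in $A(u)\times B(v)$ and in $A(v)\times B(u)$. We call these two sets its *directions*.

**Lemma 8.**

1. *For every vertex $v$, the set $A(v)\cup B(v)$ lies in a single unit; if it is nonempty, we say that $v$ belongs to that unit. Every vertex of $A(v)$ is a partner of every vertex of $B(v)$.*
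2. *Every pair that does not consist of partners is served by a flat edge.*
3. *A flat edge serves at most two pairs in each direction. In total it serves at most two pairs, plus one for each end that is a hinge. A flat edge of $P$ serves at most one pair in each direction.*
4. *If both ends of a flat edge of $P$ belong to units, then these are two different, consecutive units. There is at most one such edge between two consecutive units.*
5. *We have $c\ge m-t-1$.*

*Proof.* (1) The claim is clear if $v$ lies on only one run. If $v$ is an important corner, then $A(v)\cup B(v)$ consists of $v$ and its partners. If $v$ is an inner corner, the set has at most one element, because of the discarding. The same holds if $v$ is a discarded corner, since one of its two runs ends in an inner corner.

(2) A shortest path from the top to the bottom has at most $r+1$ edges. It is therefore a full run, or it descends along a run, crosses one flat edge, and descends along a run again.

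(3) By the proof of (1), $|A(v)|=2$ only if $v$ is a hinge on level $0$, and $|B(v)|=2$ only if $v$ is a hinge on level $r$. Otherwise these sets have at most one element. The two ends of a flat edge have the same level, which gives the first two statements. The ends of a flat edge of $P$ are not corners, which gives the third.

(4) The subpath of $P$ spanned by a unit has no flat edge. The ends of a flat edge of $P$ lie on two consecutive runs, one on each side of the edge. So this edge is the only flat edge of $P$ between the two units, and no other unit lies between them.

(5) The unit $U_i$ spans $s_i-1$ runs, and every singleton lies on a further run. These runs are distinct, so $m-c\le t+1$. ∎

For $i\ne j$, let $e_{ij}$ be the number of flat edges with one end belonging to $U_i$ and the other to $U_j$. Let $g_{ij}$ be the number of chords among them. Let $g_{ii}$ be the number of chords with both ends belonging to $U_i$. Put $w_i=\lceil s_i/3\rceil-1$, so that $w_i=0$ for $s_i\le3$.

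**Lemma 9.** *Let $i\ne j$.*

1. *We have $e_{ij}\ge w_i+w_j+1$.*
2. *If $s_i=3$, then $g_{ij}\ge w_i+w_j+1$.*
3. *If $s_i\ge4$, then $3w_i+g_{ii}\ge s_i-1$.*

*Proof.* We start with (2). By symmetry, $U_i$ has two bottoms. The unit $U_j$ has at least $\lfloor s_j/2\rfloor$ tops, so at least $2\lfloor s_j/2\rfloor$ pairs must be served in one direction. A chord serves at most two of them. At most one edge of $P$ is available, and it serves at most one. Hence $g_{ij}\ge\lfloor s_j/2\rfloor\ge\lceil s_j/3\rceil=w_j+1$.

For (1), assume $s_i\le s_j$. The case $s_i=3$ follows from (2), and three cases remain.

- Let $s_i=2$. There are $s_j$ pairs between the two units, and $U_i$ has no hinge. An edge serves at most three of these pairs, so $e_{ij}\ge\lceil s_j/3\rceil=w_j+1$.
- Let $s_i=s_j=4$. There are eight pairs. If two edges served them all, each edge would join two hinges and would serve only pairs that contain a hinge. But some pair consists of an end of $U_i$ and an end of $U_j$. So $e_{ij}\ge3$.
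- Let $s_i\ge4$ and $s_j\ge5$. Put $h=\lfloor s_i/2\rfloor$ and $h'=\lceil s_j/2\rceil$. Then $h\ge w_i+1$ and $h'\ge w_j+2$. One direction requires at least $hh'$ pairs. Since $h,h'\ge2$, we get $e_{ij}\ge hh'/2\ge h+h'-2\ge w_i+w_j+1$.

For (3), write $U_i=(v_1,v_2,\dots)$, where by symmetry $v_1$ is a top. The pair $(v_1,v_4)$ is served by a flat edge, which is a chord by Lemma 8(4). So $g_{ii}\ge1$, and this settles $s_i\in\{4,5\}$.

If $s_i\ge6$, then no edge serves both $(v_1,v_4)$ and $(v_3,v_6)$. To serve them in the same direction, it would need four pairs in that direction. To serve them in opposite directions, it would need an end $u$ with $v_1\in A(u)$ and $v_6\in B(u)$, contrary to Lemma 8(1). Thus $g_{ii}\ge2$, while $3w_i\ge s_i-3$. ∎

### 2.4 Proof of the conjecture

*Proof of Theorem 4.* Suppose that $n\ge(t+1)(d-1)+4$. By Lemma 7 we have $r=d-1$. By (2) we have $m\ge t+5$, and hence $c\ge4$ by Lemma 8(5).

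**Counting chords.** We use three further quantities:

- $q$ is the number of units of size three;
- $\beta$ is the number of units of size at least four;
- $\gamma$ is the number of indices $i<c$ with $s_i=3$ or $s_{i+1}=3$.

For $i<j$, Lemmas 8(4) and 9 give
$$g_{ij}\ge\begin{cases}w_i+w_j+1&\text{if } j\ge i+2 \text{ or } 3\in\{s_i,s_j\},\\ w_i+w_j&\text{otherwise.}\end{cases} \tag{3}$$

Every singleton is joined to every proper unit by a flat edge, and at most two of these $c$ edges lie in $P$. We add these chords to those counted by the $g_{ij}$ and $g_{ii}$. Each $w_i$ occurs $c-1\ge3$ times in (3), so Lemma 9(3) yields
$$t\ge\binom{c-1}{2}+\gamma+\sum_{s_i\ge4}(s_i-1)+(c-2)k. \tag{4}$$

On the other hand,
$$t\le m-5=2c+q+\sum_{s_i\ge4}(s_i-2)+k-5.$$
Comparing the two bounds gives
$$\binom{c-3}{2}+\beta+(c-3)k+\gamma\le q. \tag{5}$$

If $q=c$, then $\gamma=q-1$. If $q<c$, then $\gamma\ge q$: fix a proper unit of another size, and assign to each unit of size three the index that links it to its neighbor in the direction of the fixed unit. Therefore one of the following cases holds.

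- **(A)** $q=c=5$ and $k=0$.
- **(B)** $q=c=4$ and $k\le1$.
- **(C)** $q<c=4$, $\gamma=q$ and $\beta=k=0$.

Except in case (B) with $k=0$, inequality (5) is tight. Then (3) and (4) are tight as well, and there are no chords beyond those counted. In all cases $m=t+5$. For $c=5$ this follows from tightness, and for $c=4$ from Lemma 8(5).

**Claim 10.** *We have $k=0$, and every vertex belongs to a unit. Consecutive units are joined by a flat edge of $P$ between two tops or two bottoms. If $c=4$, then every run is full.*

*Proof.* The proper units span $m-k-c$ full runs. So there are at most $c+k-4\le1$ other runs, and none if $c+k=4$. An inner corner lies on two runs that are not full. Hence there is no inner corner, and no vertex was discarded.

Since $m=t+5$, our assumption on $n$ now forces $t+1$ vertices on every inner level. Thus there are $t+1$ runs, and each of them meets every inner level.

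Suppose that there is a run outside the proper units. It is not full, so it has an inner end. All other runs have extreme ends, so this inner end is an end of $P$. The other end of the run is extreme and hence important.

This proves everything except $k=0$. A singleton would lie on this last run, so it would be joined to only one proper unit by an edge of $P$. It would need three chords, whereas the tightness of (4) allows two. ∎

Call a flat edge *low* if its level is less than $r$. A *route* is a path that never descends and has at most two flat edges, all of them low. A route passes from one unit to another only along its flat edges.

**Claim 11.** *If $b$ is a bottom and $X$ is a full run of another unit, then there is a route from $b$ to the vertex of $X$ on level $r-1$.*

*Proof.* A shortest path between these vertices gains $r-1$ levels in at most $r+1$ steps. Either it is a route, or it has no flat edge. In the second case it is a subpath of $P$ without flat edges, so by Claim 10 it stays within one unit. ∎

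In cases (A) and (B), Claim 10 shows that all hinges lie on the same level. We may assume that they are tops. Any two units then have four pairs between them. If two non-consecutive units are joined by only one chord, that chord must join their hinges by Lemma 8(3). In particular, it is not low.

**Case (A).** Any two units are joined by exactly one chord. So low edges join only consecutive units, and there is no route from $U_1$ to $U_5$. This contradicts Claim 11.

**Case (B).** Here $t=7$, and any two of the four units are joined by at least one chord. So at most one of the combinations $\{U_1,U_3\}$, $\{U_2,U_4\}$, $\{U_1,U_4\}$ is joined by a low edge. If none is, there is no route from $U_1$ to $U_4$.

Otherwise that combination has exactly two chords, the other five combinations have one each, and there are no further chords. Every vertex below level $r$ lies on a unique run. By Claim 11 we need four routes, from the two bottoms of $U_1$ to the two runs of $U_4$.

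- Suppose that the combination is $\{U_1,U_4\}$. Each route then has a single flat edge, which is one of the two chords. Each chord provides at most one of the four routes, a contradiction.
- Suppose that it is $\{U_1,U_3\}$. Each route uses one of the two chords and then one of the two flat edges between $U_3$ and $U_4$. All four choices must occur. So both chords are low and end on the same run of $U_3$. Then the pair formed by the top of $U_1$ and the bottom of the other run of $U_3$ is not served, a contradiction.
- The combination $\{U_2,U_4\}$ is symmetric to the previous one, by reversing $P$.

**Case (C).** If $q=0$, then $m=8$, $t=3$ and $n\ge4d$. This contradicts $f(3,d)=4d-2$.

So let $q\ge1$. Since $\gamma=q$, one of $U_1,U_4$ has size three. By symmetry it is $U_1$, and its hinge is a top.

For $j\in\{3,4\}$, a single chord serves all pairs between $U_1$ and $U_j$. By Lemma 8(3), its ends include the hinge of $U_1$, and also the hinge of $U_j$ if there is one. So this chord is not low, and any hinge of $U_j$ is a top. By Claim 10, $U_2$ starts with a bottom, so any hinge of $U_2$ is a top as well.

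Routes from $U_1$ to $U_3$ and to $U_4$ must therefore pass through $U_2$. Hence $U_2$ is joined by low edges to both $U_3$ and $U_4$. The only chord between $U_2$ and $U_4$ is thus low, so it serves at most two pairs. It follows that $s_2=s_4=2$.

Now $U_2$ is a single run from a bottom to a top, and the edge of $P$ between $U_2$ and $U_3$ is not low. So these two units are joined by a chord. As (3) is tight, this forces $s_3=3$. But then $\gamma=3$ and $q=2$, a contradiction.

All three cases are impossible, and the theorem follows. ∎

### 2.5 Exact values for even $d$

*Proof of Theorem 5.* For even $d$, the lower bound is the following construction from [10]. Divide a path into one block of $d+1$ vertices and $t$ blocks of $d-1$ vertices. Join the center of the first block to the centers of the others. Every vertex is then within distance $d/2$ of the first center, and $n=(t+1)(d-1)+2$.

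For the upper bound, suppose that $t\ge20$ and $n\ge(t+1)(d-1)+3$. By Lemma 7 we have $r=d-1$. By (2) and Lemma 8(5), we have $m\ge t+4$ and $c\ge3$.

At most $t+c+k-1$ flat edges have both ends belonging to units. At least $kc$ of them join a singleton to a proper unit. Put $u=t-k(c-1)$. Then at most $u+c-1$ flat edges have both ends belonging to proper units. Any two proper units are joined by such an edge, so
$$u\ge\binom{c-1}{2}. \tag{6}$$

Let $\sigma=m-k$ be the number of important vertices in proper units. Among them, the numbers of tops and bottoms differ by at most $c$. So they form at least $(\sigma^2-c^2)/4$ pairs. Of these, $\sigma-c$ are partners, and a flat edge serves at most four of the others. Hence $(\sigma^2-c^2)/4\le\sigma-c+4(u+c-1)$, that is,
$$(\sigma-2)^2\le(c-2)^2+16(c-1)+16u. \tag{7}$$

Write $p=c-1$. By (6) we have $p(p-1)\le2u$. Since $(p-6)(p-7)\ge0$, we also have $12p\le p(p-1)+42\le2u+42$. The right side of (7) equals $p(p-1)+15p+1+16u$, so it is at most $(82u+214)/4$.

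For the left side, $c\ge3$ gives $k\le(t-u)/2$. Therefore
$$\sigma-2\ge t+2-k\ge\frac{t+u+4}{2}\ge\frac{u+24}{2}.$$
So $(u+24)^2\le82u+214$. This says $(u-17)^2+73\le0$, which is impossible. ∎

Contracting an edge of the path increases no distance, so the construction above also handles all shorter paths. We obtain the following consequence for edge addition.

**Corollary 12.** *Let $20\le t<\binom{n-1}{2}$ and $\delta=\lceil(n-2)/(t+1)\rceil+1$. The least diameter of an $n$-vertex path with $t$ chords is $\delta$ if $\delta$ is even. It is $\delta$ or $\delta+1$ if $\delta$ is odd.*

## 3 FPT-algorithm for Path Augmentation

For each fixed $t$, the values that Section 2 does not determine can be computed efficiently.

**Theorem 13.** *Path Augmentation can be solved in time $g(t)\cdot(\log n+\log d)^{O(1)}$ for a computable function $g$.*

*Proof.* Call the ends of $P$ and the ends of the chords *terminals*. We guess the number of chords, the order of the terminals along $P$, and which terminals coincide. The terminals divide $P$ into at most $2t+1$ *segments*. We introduce a positive integer variable for the length of each segment, and require that the lengths sum to $n-1$.

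The number of paths between two terminals is bounded by a function of $t$. We guess a shortest one and require that no other is shorter. Every distance between terminals is now a linear expression in the variables.

Let $S$ be a segment with ends $a,b$ and length $\ell$, and let $v$ be a vertex outside its interior. The largest distance from $v$ to a vertex of $S$ is $\lfloor(\mathrm{dist}(v,a)+\mathrm{dist}(v,b)+\ell)/2\rfloor$. So all of $S$ is within distance $d$ of $v$ if and only if
$$\mathrm{dist}(v,a)+\mathrm{dist}(v,b)+\ell\le2d+1. \tag{8}$$

Two vertices that are $j$ steps apart along $S$ have distance $\min\{j,\ \ell-j+\mathrm{dist}(a,b)\}$. Hence (8) for $v=a$ covers any two vertices of $S$.

Now let $(v_0,\dots,v_{\ell'})$ be another segment, with ends $a'=v_0$ and $b'=v_{\ell'}$. Then
$$\mathrm{dist}(v_j,a)=\min\{j+\mathrm{dist}(a',a),\ \ell'-j+\mathrm{dist}(b',a)\},$$
and likewise for $b$. The *split vertex* is $v_p$, where
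$$p=\lfloor(\ell'+\mathrm{dist}(b',a)-\mathrm{dist}(a',a))/2\rfloor.$$
We add $p$ as a variable, defined by two linear inequalities.

The value $\mathrm{dist}(v_j,a)$ increases by one per step up to $j=p$, and decreases by one per step from $j=p+1$ on. The value $\mathrm{dist}(v_j,b)$ changes by at most one per step. So it suffices to impose (8) for $v_p$ and, if $p<\ell'$, for $v_{p+1}$. We guess whether $p<\ell'$ and which term attains each minimum, and we add the corresponding inequalities.

The number of guesses and the number of constraints are bounded by a function of $t$. Each guess gives an integer linear program with $O(t^2)$ variables. The input is a yes-instance if and only if one of these programs is feasible, and Lenstra's theorem completes the proof. ∎

By Observation 3, binary search over $n$ computes $f(t,d)$ within a time bound of the same form.

## 4 Conclusion

We have proved the conjecture of Schoone, Bodlaender and van Leeuwen, and we have determined $f(t,d)$ for even $d$ and $t\ge20$. The following questions remain open.

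**Further exact values.** For even $d\ge4$ and $4\le t\le19$, our results leave the two possibilities $(t+1)d-t$ and $(t+1)d-t+1$. The threshold $20$ comes from a rough count. It cannot be lowered below $7$, because $f(6,2)=9$. For odd $d$, the gap to the lower bound of [10] is still about $t$. Is $f(t,d)=(t+1)(d-2)+O(1)$ in this case, with an absolute constant? An answer by our method would also require labelings of range $d-2$.

**Further problem variants.** Chung and Garey [3] also studied cycles with $t$ chords, where the answer depends on the parity of $t$. A labeling of a cycle changes direction an even number of times, so the approach of Section 2 may give exact results there too.
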